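\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\rd}{\mathrm d}
\newcommand{\sq}[2]{\bigl\|#1\bigr\|^2_{#2}}

\begin{document}

\title[Sobolev norms of Fourier coefficients: a short proof]
{A short proof of the characterization of Sobolev spaces by Fourier coefficients in axisymmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


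\begin{abstract}
Costabel, Dauge and Hu showed that, on an axisymmetric domain, the $H^m$ norm of a Fourier mode is equivalent to an explicit weighted norm of its coefficient, with constants that depend on $m$ alone. We give a short, self-contained proof of their theorem. The derivatives in both norms are written by means of polynomials in $r\partial_r$. The two resulting families of polynomials have the same span, as one sees from their roots, and a rescaling shows that the change of basis stays bounded as the mode number grows. The argument needs no induction on the norm equivalence, and it also gives the corresponding result for vector fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\breve\Omega\subset\R^3$ be an open set invariant under rotations about the $z$-axis. In cylindrical coordinates $(r,z,\theta)$ it is described by its meridian domain
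\[
  \Omega=\{(r,z)\,:\ r>0,\ (r,0,z)\in\breve\Omega\},
\]
and a function on $\breve\Omega$ expands as $u=\sum_{k\in\Z}u^k(r,z)\,e^{ik\theta}$. A rotation invariant boundary value problem then splits into one problem on $\Omega$ for each $k$. To carry estimates between $\breve\Omega$ and $\Omega$, one has to express the Sobolev norm of $u^ke^{ik\theta}$ in terms of $u^k$, uniformly in $k$.

Mercier and Raugel \cite{MR} did this for low orders. Bernardi, Dauge and Maday \cite[Chap.~II]{BDM} treated all orders, using trace conditions on the axis and constants that depend on the domain. For integer orders, Costabel, Dauge and Hu \cite{CDH} found weighted norms for which the constants are independent of the domain. Their proof is an induction on the order, with a separate computation for each of four ranges of $k$.

Several later papers are close to this subject. Groves and Hill \cite{GH} write the complex derivatives of a Fourier mode as products of operators $\partial_r+\frac nr$, and build their function spaces directly on these products. Radial functions, which correspond to $k=0$, have been studied in every dimension. Ostermann \cite{O} characterizes their Sobolev norms on balls by inverting a formula of Lyons and Zumbrun \cite{LZ} and applying Hardy inequalities. Mihula and Vyb\'iral \cite{MV} prove by induction an exact pointwise identity, which in the plane sharpens the case $k=0$ of the result of \cite{CDH}. For the full result we know of no proof other than the original one. The purpose of this note is to give a simpler one.

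\subsection{Main results}
We write $\N=\{0,1,2,\dots\}$. For $m\in\N$, $k\in\Z$ and a function $w$ on $\Omega$, set
\begin{gather*}
  \sq{w}{L^2_1(\Omega)}=2\pi\int_\Omega|w|^2\,r\,\rd r\,\rd z,\qquad
  \sq{w}{H^m_1(\Omega)}=\sum_{j+p\le m}\sq{\partial_r^j\partial_z^pw}{L^2_1(\Omega)},\\
  \sq{w}{H^m_{(k)}(\Omega)}=\sq{e^{ik\theta}w}{H^m(\breve\Omega)}
  =\sum_{a+b+p\le m}\sq{\partial_x^a\partial_y^b\partial_z^p(e^{ik\theta}w)}{L^2(\breve\Omega)}.
\end{gather*}
The weighted norm of \cite{CDH} is
\begin{equation}\label{e:C}
  \sq{w}{C^m_{(k)}(\Omega)}=
  \sum_{\ell=0}^{\min\{|k|,m\}}\sq{(\tfrac{|k|}r)^\ell w}{H^{m-\ell}_1(\Omega)}
  +\sum_{\ell=1}^{\lfloor(m-|k|)/2\rfloor}
  \sq{(\tfrac1r\partial_r)^\ell(\tfrac1r)^{|k|}w}{H^{m-|k|-2\ell}_1(\Omega)}.
\end{equation}
Here $0^0=1$, empty sums are $0$ and empty products are $1$. Derivatives are distributional, and a norm is $+\infty$ if one of its terms is not square integrable. Thus the following statement includes the equality of the two spaces.

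\begin{theorem}[{\cite[Theorem 1.1]{CDH}}]\label{t:main}
Let $m\in\N$. There are constants $c_m,C_m>0$, depending only on $m$, such that
\[
  c_m\sq{w}{H^m_{(k)}(\Omega)}\le\sq{w}{C^m_{(k)}(\Omega)}\le C_m\sq{w}{H^m_{(k)}(\Omega)}
\]
for all $k\in\Z$, all meridian domains $\Omega\subset\R_+\times\R$ and all $w\in L^2_1(\Omega)$. With the variable $z$ omitted, this also holds when $\breve\Omega\subset\R^2$ is a disc or an annulus and $\Omega\subset\R_+$ is its interval of radii.
\end{theorem}

The idea of the proof is as follows. Leave the variable $z$ aside, and consider the terms of either norm that scale like $m$ derivatives. In suitable complex coordinates each of them sends $w=r^t$ to $P(t)\,r^{t-m}$, up to an angular factor, where $P$ is a polynomial of degree at most $m$. The functions $r^{|k|+2n}e^{ik\theta}$, $n\in\N$, are polynomials in $(x,y)$, so their derivatives of order $m$ vanish when $|k|+2n<m$. These exponents must therefore be roots of the polynomials $P$ of the Sobolev norm. We show that there is no other constraint: for each of the two norms, the polynomials $P$ span exactly the polynomials of degree at most $m$ with these roots.

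Section~\ref{s:der} computes the polynomials and Section~\ref{s:main} proves Theorem~\ref{t:main}. No result from the literature is used. Section~\ref{s:comp} compares the argument with earlier work, and Section~\ref{s:vect} applies it to vector fields.

\section{Partial derivatives in cylindrical coordinates}\label{s:der}

\subsection{Two reductions}
Replacing $(k,w)$ by $(-k,\bar w)$ changes neither norm in Theorem~\ref{t:main}, so we assume $k\ge0$.

We may also remove the axis $\cA=\{r=0\}$ from $\breve\Omega$, because this does not change $H^m(\breve\Omega)$. We recall the classical argument. Let $\partial$ be a Cartesian derivative of order one, and let $f,g\in L^2(\breve\Omega)$ satisfy $\partial f=g$ outside $\cA$. Put $\chi_\varepsilon=\chi(r/\varepsilon)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $\varphi\in C^\infty_0(\breve\Omega)$,
\[
  \Bigl|\int(f\,\partial\varphi+g\varphi)\,\chi_\varepsilon\Bigr|
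  =\Bigl|\int f\varphi\,\partial\chi_\varepsilon\Bigr|
  \le\|f\|_{L^2(\breve\Omega\cap\{r<2\varepsilon\})}\,\|\varphi\,\partial\chi_\varepsilon\|_{L^2(\breve\Omega)}.
\]
As $\varepsilon\to0$, the first factor tends to $0$. The second is bounded, since $\varphi\,\partial\chi_\varepsilon$ is $O(\varepsilon^{-1})$ and its support has measure $O(\varepsilon^2)$. Hence $\partial f=g$ in $\breve\Omega$, and higher derivatives follow by iteration. The argument is the same in the plane.

From now on $\breve\Omega$ is identified with $\Omega\times\R/2\pi\Z$. Powers of $r$ are then smooth functions, so the computations below are valid for distributions. Note that $\|e^{in\theta}v\|_{L^2(\breve\Omega)}=\|v\|_{L^2_1(\Omega)}$ for all $n\in\Z$.

\subsection{Polynomials in the Euler operator}

\begin{notation}\label{n:pol}
Let $D=r\partial_r$ and $\partial_\pm=\partial_x\pm i\partial_y$. For given $m,k\in\N$, define
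\begin{align*}
  W_\ell(t)&=k^\ell\prod_{j=\ell}^{m-1}(t-j), && 0\le\ell\le\min\{k,m\},\\
  X_\ell(t)&=\prod_{j=0}^{\ell-1}(t-k-2j)\prod_{j=k+2\ell}^{m-1}(t-j), && 1\le\ell\le\lfloor(m-k)/2\rfloor,\\
  Q_b(t)&=\prod_{j=0}^{b-1}(t-k-2j)\prod_{j=0}^{m-b-1}(t+k-2j), && 0\le b\le m.
\end{align*}
Let $\cW$ be the family of all the $W_\ell$ and $X_\ell$, and let $\cQ$ be the family of the $Q_b$.
\end{notation}

\begin{lemma}\label{l:euler}
For every distribution $w$ on $\Omega$, and for $\ell$ and $b$ in the above ranges,
\begin{align}
  \partial_r^{m-\ell}(\tfrac kr)^\ell w&=r^{-m}\,W_\ell(D)w,\label{e:W}\\
  \partial_r^{m-k-2\ell}(\tfrac1r\partial_r)^\ell(\tfrac1r)^kw&=r^{-m}X_\ell(D)w,\label{e:X}\\
  \partial_-^{m-b}\partial_+^b(e^{ik\theta}w)&=e^{i(k+2b-m)\theta}\,r^{-m}Q_b(D)w.\label{e:Q}
\end{align}
\end{lemma}

\begin{proof}
Repeated use of the product rule $\partial_r(r^{-p}v)=r^{-p-1}(D-p)v$ gives \eqref{e:W} and \eqref{e:X}. Since $\partial_\pm=e^{\pm i\theta}(\partial_r\pm\frac ir\partial_\theta)$, the same rule gives
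\[
  \partial_\pm(e^{in\theta}r^{-p}v)=e^{i(n\pm1)\theta}\,r^{-p-1}(D-p\mp n)v.
\]
In \eqref{e:Q}, the operators $\partial_+$ act with $(n,p)=(k+j,j)$ for $0\le j<b$, and produce the factors $D-k-2j$. The operators $\partial_-$ then act with $(n,p)=(k+b-j,b+j)$ for $0\le j<m-b$, and produce the factors $D+k-2j$.
\end{proof}

\section{Main result}\label{s:main}

\subsection{Statement}
We write $A\cong B$ if $C^{-1}A\le B\le CA$ with a constant $C$ that depends only on $m$. As in \cite{CDH}, we derive Theorem~\ref{t:main} from an equivalence of seminorms.

\begin{theorem}\label{t:semi}
For $m,k\in\N$ and every distribution $w$ on $\Omega$,
\begin{multline}\label{e:semi}
  \sum_{b=0}^m\sq{\partial_x^{m-b}\partial_y^b(e^{ik\theta}w)}{L^2(\breve\Omega)}\\
  \cong\sum_{\ell=0}^{\min\{k,m\}}\sq{\partial_r^{m-\ell}(\tfrac kr)^\ell w}{L^2_1(\Omega)}
  +\sum_{\ell=1}^{\lfloor(m-k)/2\rfloor}\sq{\partial_r^{m-k-2\ell}(\tfrac1r\partial_r)^\ell(\tfrac1r)^kw}{L^2_1(\Omega)}.
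\end{multline}
\end{theorem}

To obtain Theorem~\ref{t:main}, apply \eqref{e:semi} with $(q,\partial_z^pw)$ in place of $(m,w)$ and sum over $p+q\le m$, taking only $p=0$ in the plane. The left sides add up to $\|w\|^2_{H^m_{(k)}(\Omega)}$. On the right, a given $\ell$ occurs in the first sum when $q\ge\ell$, and in the second when $q\ge k+2\ell$. Its contributions add up exactly to the corresponding term of \eqref{e:C}.

\subsection{Reduction to polynomials}
For a polynomial $P$, put
\[
  N(P)=\|r^{-m}P(D)w\|_{L^2_1(\Omega)}\in[0,\infty].
\]
By \eqref{e:W} and \eqref{e:X}, the right side of \eqref{e:semi} equals $\sum_{P\in\cW}N(P)^2$. The families $(\partial_x^{m-b}\partial_y^b)_b$ and $(\partial_-^{m-b}\partial_+^b)_b$ are two bases of the homogeneous polynomials of degree $m$ in $\partial_x,\partial_y$. By \eqref{e:Q}, the left side of \eqref{e:semi} is therefore $\cong\sum_{P\in\cQ}N(P)^2$. Both $\cW$ and $\cQ$ have at most $m+1$ members. So Theorem~\ref{t:semi} follows, by the triangle inequality for $N$, from the next statement, which involves neither $w$ nor $\Omega$.

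\begin{proposition}\label{p:span}
Each member of $\cW$ is a linear combination of the members of $\cQ$, and conversely, with coefficients bounded by a constant that depends only on $m$.
\end{proposition}

\subsection{Proof of the proposition}

\subsubsection*{\textbf{Part I}: The two families have the same span}
Let $\PP^m$ be the space of polynomials of degree at most $m$, and let $\sigma$ be the least $n\in\N$ such that $k+2n\ge m$. The space
\begin{equation}\label{e:V}
  V^m_k=\{P\in\PP^m\,:\ P(k+2n)=0\ \text{ for }\ n=0,\dots,\sigma-1\}
\end{equation}
has dimension $m+1-\sigma$. We show that each family spans it.

Consider $\cW$. For $0\le n<\sigma$, the integer $k+2n$ lies in $[k,m-1]$. It is a root of $W_\ell$, because $\ell\le k$. It is a root of the first product in $X_\ell$ if $n<\ell$, and of the second if $n\ge\ell$. Thus $\cW\subset V^m_k$. The degrees
\[
  \deg W_\ell=m-\ell,\qquad \deg X_\ell=m-k-\ell
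\]
run through consecutive integers, from $m$ down to $\lceil(m-k)/2\rceil=\sigma$ if $k\le m$, and down to $0=\sigma$ if $k>m$. So $\cW$ consists of $m+1-\sigma$ polynomials of distinct degrees, and is a basis of $V^m_k$.

Consider $\cQ$. For $n\in\N$ we have $Q_b(k+2n)=2^m\prod_{j=0}^{b-1}(n-j)\prod_{j=0}^{m-b-1}(k+n-j)$, whence
\begin{equation}\label{e:tri}
  Q_b(k+2n)\ne0\quad\Longleftrightarrow\quad b\le n\ \text{ and }\ m-b\le k+n.
\end{equation}
The two inequalities add up to $m\le k+2n$, that is, $n\ge\sigma$. Thus $\cQ\subset V^m_k$. By \eqref{e:tri} again, the matrix $\bigl(Q_b(k+2n)\bigr)_{\sigma\le b,n\le m}$ is triangular with nonzero diagonal entries. So $Q_\sigma,\dots,Q_m$ are linearly independent, and they too form a basis of $V^m_k$.

\subsubsection*{\textbf{Part II}: The coefficients are bounded}
Part I settles the finitely many values $k\le m$. For $k>m$ we have $\sigma=0$, and the two families are bases $(W_\ell)_{0\le\ell\le m}$ and $(Q_b)_{0\le b\le m}$ of $\PP^m$. The matrix $M_k$ that expresses the second in terms of the first is unchanged if every polynomial $P(t)$ is replaced by $k^{-m}P(ks)$. As $k\to\infty$, we have, coefficient by coefficient,
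\[
  k^{-m}\,W_\ell(ks)\longrightarrow s^{m-\ell},\qquad
  k^{-m}Q_b(ks)\longrightarrow(s-1)^b(s+1)^{m-b}.
\]
Both limit families are bases of $\PP^m$, the second because its members vanish to different orders at $s=1$. Hence $M_k$ converges to an invertible matrix, and the sequences $(M_k)_{k>m}$ and $(M_k^{-1})_{k>m}$ are bounded.

This proves Proposition~\ref{p:span}, and with it Theorems~\ref{t:semi} and~\ref{t:main}.\qed

\section{Comparison with earlier work}\label{s:comp}

The reduction to seminorms and the use of the operators $\partial_\pm$, which shift the mode by one, are taken from \cite{CDH}. There these operators are applied one at a time. The weighted seminorms of order $m$ for the modes $k\pm1$ must then be recombined into the one of order $m+1$ for the mode $k$. This is done with commutator identities, separately for $k\ge m+1$, $k=m$, $1\le k\le m-1$ and $k=0$. Polynomials in $D$ commute, and the dimension count of Part~I takes the place of all these recombinations. We have made no attempt to compute the constants.

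Up to the factor $k^\ell$, the polynomials $W_\ell$ and $X_\ell$ already occur in \cite[Lemmas 5.4 and 5.5]{CDH}. They are used there, after the theorem has been proved, to decide which powers of $r$ have finite weighted seminorms, and the exponents in \eqref{e:V} appear in the answer. Formula \eqref{e:Q} is the formula of \cite[Section 2]{GH} for iterated complex derivatives, written in terms of $D$. Replacing a homogeneous operator by a polynomial in $r\partial_r$ is the classical method for Euler's equation, and is basic to Kondrat'ev's theory \cite{K}. For radial functions, a triangularity argument of a different form is used in \cite{O} to recover $(\frac1r\partial_r)^mw$ from Cartesian derivatives. What we add is the identification of the common span \eqref{e:V}, and the limit that gives uniformity in $k$.

\section{Vector fields}\label{s:vect}

The spaces \eqref{e:V} also give a quick proof of \cite[Theorem 6.2]{CDH}. As in that statement, let $\breve\Omega$ be planar, and let $\mathbf e_r,\mathbf e_\theta$ be the polar unit vectors.

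\begin{corollary}
Let $m\in\N$, $k\in\Z$ and $\mathbf w=(w_r\mathbf e_r+w_\theta\mathbf e_\theta)\,e^{ik\theta}$ with $w_r,w_\theta\in L^2_1(\Omega)$. Then
\[
  \sq{\mathbf w}{H^m(\breve\Omega)^2}\cong
  \sq{w_r}{C^m_{(|k|-1)}(\Omega)}+\sq{w_\theta}{C^m_{(|k|-1)}(\Omega)}
  +\sq{r^{-|k|}\bigl(w_r+i\tfrac k{|k|}w_\theta\bigr)}{H^{m-|k|}_1(\Omega)},
\]
where the last term is present only for $1\le|k|\le m$.
\end{corollary}

\begin{proof}
By conjugation we may assume $k\ge0$. Put $w_\pm=w_r\pm iw_\theta$. The Cartesian components of $\mathbf w$ satisfy $\mathbf w_x\pm i\mathbf w_y=e^{i(k\pm1)\theta}w_\pm$, so the parallelogram law and Theorem~\ref{t:main} give
\[
  \sq{\mathbf w}{H^m(\breve\Omega)^2}\cong\sq{w_+}{C^m_{(k+1)}(\Omega)}+\sq{w_-}{C^m_{(k-1)}(\Omega)}.
\]
If $k=0$ or $k>m$, the norms $C^m_{(k+1)}$ and $C^m_{(k-1)}$ are uniformly equivalent term by term, and the parallelogram law concludes. If $1\le k\le m$, we conclude in the same way once we know that
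\begin{equation}\label{e:step}
  \sq{w_+}{C^m_{(k+1)}(\Omega)}\cong\sq{w_+}{C^m_{(k-1)}(\Omega)}+\sq{r^{-k}w_+}{H^{m-k}_1(\Omega)}.
\end{equation}

Fix $q\le m$ and consider the terms of \eqref{e:step} of the form $\|r^{-q}P(D)w_+\|^2_{L^2_1(\Omega)}$. By Part~I, the polynomials $P$ on the left span $V^q_{k+1}$. Those on the right are a basis of $V^q_{k-1}$ together with, if $q\ge k$, the polynomial $R(t)=\prod_{j=k}^{q-1}(t-j)$. If $q<k$, both spaces equal $\PP^q$. If $q\ge k$, then
\[
  V^q_{k-1}=\{P\in V^q_{k+1}\,:\ P(k-1)=0\},\qquad R\in V^q_{k+1},\qquad R(k-1)\ne0.
\]
In both cases the two sides have the same span. Only finitely many pairs $(k,q)$ occur, so \eqref{e:step} follows.
\end{proof}

\end{document}
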